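\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\thr}{\mathrm{th}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Tight degree conditions for the existence of spanning loose trees in $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pehova and Petrova, and later Chen and Lo, found for certain pairs $(k,d)$ the asymptotic minimum $d$-degree which forces a $k$-graph on $n$ vertices to contain every spanning loose tree of bounded degree. We determine the exact value for all $k\ge3$, $1\le d<k$ and large $n$, provided that $k$ is odd or $n$ is even. For even $k$ and odd $n$ we show that the threshold can be smaller by a constant factor. Both results follow from a theorem about individual trees: above the space barrier and above relative degree $1/3$, parity is the only obstruction.
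\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a finite set $V(H)$ and a family of $k$-subsets of $V(H)$, called edges. The \emph{link} $L(D)$ of a set $D$ of vertices is the family of sets $S$ disjoint from $D$ for which $S\cup D$ is an edge. The \emph{minimum $d$-degree} $\delta_d(H)$ is the least size of $L(D)$ over all $d$-sets $D$, and $\delta_{k-1}(H)$ is also called the minimum co-degree. A \emph{loose tree} is a $k$-graph which can be built from one vertex by repeatedly adding an edge with exactly one old vertex. Its order is $1$ modulo $k-1$. Throughout, $k\ge3$, $1\le d\le k-1$ and $n\equiv1\pmod{k-1}$.

Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved that graphs of minimum degree $(1/2+o(1))n$ contain all spanning trees of bounded degree. Csaba, Levitt, Nagy-Gy\"orgy and Szemer\'edi \cite{CLNS} showed that the true error term has order $\log n$. For hypergraphs the following is known. The case $d=k-1$ is due to Pavez-Sign\'e, Sanhueza-Matamala and Stein \cite{PSS}, the case $(k,d)=(3,1)$ to Pehova and Petrova \cite{PP}, and the other cases to Chen and Lo \cite{CL}.

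\begin{theorem}\label{known}
Let $d\ge k-2$. Put $c=5/9$ if $(k,d)=(3,1)$ and $c=1/2$ otherwise. For all $\gamma>0$ and $\Delta$, and all large $n$, every $k$-graph $H$ on $n$ vertices with $\delta_d(H)\ge(c+\gamma)\binom{n-d}{k-d}$ contains every loose tree on $n$ vertices with maximum degree at most $\Delta$.
\end{theorem}

Pehova and Petrova conjectured that for all $k$ and $d$ the asymptotic threshold equals the one for perfect matchings. The latter was recently determined exactly by Han, Lu, Wang and Yuan \cite{HLWY}. Rao, Sanhueza-Matamala, Sun, Wang and Zhou \cite{RSSWZ} studied the special loose trees which are expansions of graph trees. They found divisibility obstructions for these trees, and showed that a smaller co-degree suffices when the parity obstruction is absent. As far as we know, the exact threshold for loose trees has not been found for any $k$ and $d$.

For loose Hamilton cycles in $3$-graphs, Czygrinow and Molla \cite{CM} removed the error term from the co-degree theorem of K\"uhn and Osthus \cite{KO}. We use their approach to do this for loose trees. Let $\thr_d(k,n,\Delta)$ be the least integer such that every $k$-graph on $n$ vertices with at least this minimum $d$-degree contains every loose tree on $n$ vertices with maximum degree at most $\Delta$. Put
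$$s_d(k,n):=\binom{n-d}{k-d}-\binom{n-d-\lfloor n/k\rfloor+1}{k-d},\qquad \alpha:=1-\Big(1-\frac1k\Big)^{k-d},$$
so that $s_d(k,n)=(\alpha+o(1))\binom{n-d}{k-d}$. For a subset $A$ of an $n$-set and $i\in\{0,1\}$, let $H(A,i)$ consist of all $k$-sets $e$ with $|e\cap A|\equiv i\pmod2$. Let $b_d(k,n)$ be the maximum of $\delta_d(H(A,i))$ over all pairs $(A,i)$ such that
\begin{itemize}
\item $|A|\not\equiv i\pmod 2$, when $k$ is odd;
\item $i=1$ or $|A|$ is odd, when $k$ is even.
\end{itemize}
Then $b_d(k,n)=(1/2+o(1))\binom{n-d}{k-d}$.

\begin{theorem}\label{main}
Fix $k$, $d$ and $\Delta\ge3$, and let $n$ be sufficiently large.
\begin{enumerate}
\item[(a)] If $k$ is odd or $n$ is even, then $\thr_d(k,n,\Delta)=\max\{s_d(k,n),b_d(k,n)\}+1$.
\item[(b)] If $k$ is even, $n$ is odd and $\alpha>1/3$, then $\thr_d(k,n,\Delta)=s_d(k,n)+1$.
\item[(c)] If $k$ is even, $n$ is odd and $\alpha\le1/3$, then $\thr_d(k,n,\Delta)\le(1/3+o(1))\binom{n-d}{k-d}$. Equality holds if $\Delta\ge4$ and either $3\nmid k$ or $3\mid n$.
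\end{enumerate}
\end{theorem}

Thus no logarithmic term appears. For co-degrees, a short calculation turns (a) into
$$\thr_{k-1}(k,n,\Delta)=\begin{cases}2\lfloor (n-2k+3)/4\rfloor+1&\text{if $k$ is odd,}\\ n/2-k+3&\text{if $k$ and $n$ are even.}\end{cases}$$
The leading term in Theorem~\ref{main} is the one conjectured by Pehova and Petrova for the worst values of $n$, but the exact values need not agree with those for matchings. For $k=6$, the co-degree threshold for perfect matchings is $n/2-k+2$ \cite{RRS09}. For $k=4$ and $\Delta\ge4$, the co-degree threshold for trees is $n/2-1$ when $n$ is even and only $(1/3+o(1))n$ when $n$ is odd. We do not obtain the exact value in case (c), nor the asymptotic value there if $3\mid k$ and $3\nmid n$.

We deduce Theorem~\ref{main} from a statement about each tree separately. An \emph{odd cover} of a loose tree $T$ is a set $F$ of edges such that every vertex lies in an odd number of edges of $F$. If $F$ is an odd cover, then $k|F|\equiv n\pmod 2$, and every homomorphism $\varphi$ from $T$ to $H(A,i)$ satisfies
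\begin{equation}\label{parity}
|\varphi^{-1}(A)|\equiv\sum_{f\in F}|\varphi(f)\cap A|\equiv i|F|\pmod2.
\end{equation}
We say that $(H,T)$ has a \emph{parity obstruction} if $T$ has an odd cover $F$ and $H\subseteq H(A,i)$ for some $A\subseteq V(H)$ and $i$ with $|A|\not\equiv i|F|\pmod2$. By \eqref{parity}, $T$ is then not a spanning subgraph of $H$.

\begin{theorem}\label{structure}
For all $k,d,\Delta$ and $\gamma>0$ there is $n_0$ such that the following holds. Let $H$ be a $k$-graph on $n\ge n_0$ vertices with
\begin{equation}\label{degree}
\delta_d(H)>s_d(k,n)\qquad\text{and}\qquad\delta_d(H)\ge\Big(\frac13+\gamma\Big)\binom{n-d}{k-d},
\end{equation}
and let $T$ be a loose tree on $n$ vertices with maximum degree at most $\Delta$. Then $H$ contains $T$ if and only if $(H,T)$ has no parity obstruction.
\end{theorem}

The upper bounds in Theorem~\ref{main} follow at once. If $k$ is odd, then $n$ and every odd cover have odd size, so a parity obstruction gives $\delta_d(H)\le b_d(k,n)$. The same inequality holds if $k$ and $n$ are even. If $k$ is even and $n$ is odd, no tree has an odd cover.

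We now check that the bounds are tight. Take $\lfloor n/k\rfloor$ disjoint edges on an $n$-set. Counting isolated vertices, the number of components is $1$ modulo $k-1$. By repeatedly adding an edge through vertices of degree at most one in $k$ different components, we obtain a loose tree of maximum degree two. It is not contained in the $k$-graph of all $k$-sets meeting a fixed set of size $\lfloor n/k\rfloor-1$, which has minimum $d$-degree $s_d(k,n)$.

Next let $q\in\{2,3\}$, and suppose that $q\nmid k$ or $q\mid n$. We construct a loose tree on $n$ vertices, with maximum degree at most $q+1$ and edge weights in $\mathbb Z_q$ which sum to $1$ at every vertex. Start with one edge of weight $1$ and use two operations at vertices of degree one. The first attaches $q$ edges of weight $1$. The second attaches an edge of weight $0$, and then an edge of weight $1$ at each of its $k-1$ new vertices. They add $q$ and $k$ edges respectively. If $q$ divides both $k$ and $n$, then $(n-1)/(k-1)\equiv1\pmod q$. So in all cases we can reach $(n-1)/(k-1)$ edges.

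For $q=2$ the edges of weight $1$ form an odd cover. If $k$ is even, we can give this cover either parity by using the second operation once or not at all. Hence every $H(A,i)$ in the definition of $b_d(k,n)$ misses some tree in case (a). For $q=3$, label the $n$ vertices by elements of $\mathbb Z_3$, with classes of size $n/3+O(1)$ and nonzero total, and take all $k$-sets with label sum zero. This $k$-graph has minimum $d$-degree $(1/3-o(1))\binom{n-d}{k-d}$. It does not contain our tree, since the weighted sum of the label sums of the tree's edges would equal the total. (For expansions this construction appears in \cite{RSSWZ}.)

As in \cite{CM}, the proof of Theorem~\ref{structure} treats separately the $k$-graphs which have a large, almost independent set.

\begin{defn}
A $k$-graph $H$ on $n$ vertices is \emph{$\beta$-extremal} if some set of at least $(1-1/k-\beta)n$ vertices spans at most $\beta n^k$ edges.
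\end{defn}

Section 2 handles $k$-graphs which are not $\beta$-extremal, for any $\beta>0$. Section 3 handles $\beta$-extremal $k$-graphs for small $\beta$ and $d\le k-2$. This suffices. Indeed, if $d=k-1$ and $\beta$ is small in terms of $\gamma$ and $k$, then \eqref{degree} gives every $(k-1)$-set at least $\gamma n/2$ neighbors in any set of size $(1-1/k-\beta)n$, so $H$ is not $\beta$-extremal.

\subsection{Notation and terminology}
We write $m:=k-d$, and $|T|$ for the number of vertices of a tree $T$. For a $(k-1)$-set $S$, let $N(S)$ be the set of vertices $v$ such that $S\cup\{v\}$ is an edge. For disjoint sets $X_1,\dots,X_k$, let $e(X_1,\dots,X_k)$ be the number of edges with one vertex in each. By averaging, $\delta_j(H)/\binom{n-j}{k-j}\ge\delta_d(H)/\binom{n-d}{k-d}$ for $j\le d$.

Distance in a loose tree is the number of edges on the joining path. In a rooted loose tree each edge has a vertex $u$ nearest to the root. We call it a \emph{child edge} of $u$, and its other vertices \emph{children} of $u$. The subtree spanned by $u$ and its descendants, rooted at $u$, is $T(u)$. An \emph{embedding} is an injective homomorphism. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, and we omit rounding where it does not matter.

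\section{Non-extremal case}

\begin{theorem}\label{nonextremal}
For all $k,d,\Delta$ and $\beta,\gamma>0$ there is $n_0$ such that the following holds. Let $H$ be a $k$-graph on $n\ge n_0$ vertices which satisfies \eqref{degree} and is not $\beta$-extremal. Let $T$ be a loose tree on $n$ vertices with maximum degree at most $\Delta$. If $(H,T)$ has no parity obstruction, then $H$ contains $T$.
\end{theorem}

\pf We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS06}. As in \cite{CM}, the flexibility comes from exchanging vertices which sit at positions of degree one and two. Absorption by exchange was used for loose trees in \cite{PP,CL}, and our use of two classes of exchangeable vertices follows ideas of Lo and Markstr\"om \cite{LM} and Han \cite{Han}.

Put $V:=V(H)$, assume that $\gamma<1/100$, and choose
$$1/n\ll\mu\ll\nu\ll\beta,\gamma,1/\Delta,1/k.$$
Let $\Gamma$ be the graph on $V$ in which $xy$ is an edge if $|L(x)\cap L(y)|\ge\frac\gamma2\binom n{k-1}$. By \eqref{degree}, $\Gamma$ has no independent set of size three. If $d=1$, then $\alpha\ge5/9$ and $\Gamma$ is complete. Call two vertices \emph{linked} if, for some $\ell\in\{1,2,3\}$, they are joined in $\Gamma$ by at least $(\mu n/8)^{\ell-1}$ paths of length $\ell$.

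\begin{claim}\label{partition}
There is a partition $V=A\cup B\cup Z$ such that any two vertices of $A$ are linked, any two vertices of $B$ are linked, and one of the following holds:
\begin{enumerate}
\item[(i)] $B=\emptyset$ and $|Z|\le2\mu n$;
\item[(ii)] $Z=\emptyset$, $|A|,|B|\ge\mu n/2$ and $d\ge2$.
\end{enumerate}
\end{claim}

\pf The non-neighbors of any vertex of $\Gamma$ form a clique. If some vertex has degree less than $\mu n$, let $A$ be its set of non-neighbors and let $Z:=V\setminus A$. So assume that all degrees are at least $\mu n$. If any two non-adjacent vertices have at least $\mu n/2$ common neighbors, take $A:=V$.

Otherwise $d\ge2$, and there are non-adjacent $x,y$ with fewer than $\mu n/2$ common neighbors. Let $A_0$ and $B_0$ be the sets of non-neighbors of $y$ and of $x$. They are disjoint cliques which contain all vertices except the common neighbors. Since $x$ has no neighbor in $B_0$, we have $|A_0|>\mu n/2$, and similarly $|B_0|>\mu n/2$. Every remaining vertex has at least $\mu n/4$ neighbors in one of the two cliques, and we add it to that one. Two vertices in the same resulting class are joined by at least $(\mu n/4-2)^2$ paths of length three. \qed

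\medskip
We call $A$, and $B$ if it is nonempty, the \emph{classes}. A $(k-1)$-set $S$ is \emph{heavy} for a class $C$ if $|N(S)\cap C|\ge\mu^2n$.

\begin{defn}
A \emph{marked edge} is a pair $(S,v)$ with $v\in N(S)$. A triple of disjoint marked edges $(S_1,v_1),(S_2,v_2),(S_3,v_3)$ \emph{absorbs} $(x,S)$ if the vertices $x,v_1,v_2,v_3$, taken in some order, extend $S,S_1,S_2,S_3$ to edges of $H$.
\end{defn}

\begin{lemma}[Absorbing Lemma]\label{absorbing}
There is a family $\mathcal F$ of at most $2\mu^6n$ pairwise disjoint triples such that, for each class $C$, each $x\in C$ and each $S$ heavy for $C$, at least $\mu^{11}n/4$ members of $\mathcal F$ absorb $(x,S)$.
\end{lemma}

\pf Fix $x$ and $S$. For some $\ell\le3$ there are at least $(\mu^2n/4)(\mu n/8)^{\ell-1}$ paths $x=v_0,v_1,\dots,v_\ell$ in $\Gamma$ with $v_\ell\in N(S)\cap C$. Choose $S_j\in L(v_{j-1})\cap L(v_j)$ for $j\le\ell$, and choose the other $3-\ell$ marked edges arbitrarily. Only $O(n^{3k-1})$ of these choices repeat a vertex or meet $S\cup\{x\}$. The others absorb $(x,S)$, since we can add $v_{j-1}$ to $S_j$ for $j\le\ell$ and $v_\ell$ to $S$. As $\mu\ll\gamma,1/k$, at least $\mu^5n^{3k}$ ordered triples absorb $(x,S)$.

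Select each of the at most $n^{3k}$ ordered triples independently with probability $\mu^6n^{1-3k}$. By Chernoff's bound, with probability $1-o(1)$ at most $2\mu^6n$ are selected, and each pair $(x,S)$ as above is absorbed by at least $\mu^{11}n/2$ of them. By Markov's inequality, with probability at least $1/2$ at most $18k^2\mu^{12}n$ pairs of selected triples intersect. Delete all triples in such pairs. \qed

\begin{lemma}[Connecting Lemma]\label{connecting}
Let $Q$ be a loose tree with $|Q|\le k\Delta\nu n$, let $J_1,\dots,J_s$ be subtrees at pairwise distance at least five, and let $Y\subseteq V$ with $|Y|\le\nu n$. Every embedding of $J_1\cup\dots\cup J_s$ into $H-Y$ extends to an embedding of $Q$ into $H-Y$.
\end{lemma}

\pf We first show that any two vertices $x,y$ are joined by a loose path with two edges whose other vertices avoid a given set $Y'$ of size at most $2k\Delta\nu n$. At least $0.3\binom n{k-1}$ members of $L(x)$ avoid $Y'\cup\{y\}$. Let $N_x$ be the set of vertices lying in more than $kn^{k-3}$ of them. All but $O(n^{k-2})$ of these members lie inside $N_x$. Since $0.3>2^{1-k}$, we get $|N_x|>n/2$. Define $N_y$ in the same way and pick $u\in N_x\cap N_y$. An edge through $x,u$ and an edge through $u,y$ can now be chosen greedily.

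Root $Q$ in $J_1$. For $j\ge2$ let $P_j$ consist of the last two edges of the path from the root to $J_j$. The trees $J_1$ and $J_j\cup P_j$ are pairwise disjoint. Embed $Q$ from the root downwards, keeping the prescribed images and $Y$ out of all other choices. On reaching $P_j$, embed both of its edges by the previous paragraph. Embed every other edge outside the $J_j$ greedily, using the minimum vertex degree. \qed

\medskip
The next lemma will embed most of $T$. We prove it at the end of the section.

\begin{lemma}[Covering Lemma]\label{covering}
Fix $\eta>0$. Let $X\subseteq V$ with $|X|\le2k\Delta\nu n$, let $\eta\le p\le1$, and let $U$ contain each vertex of $V\setminus X$ independently with probability $p$. With probability $1-o(1)$ the following holds. For every $x\in V\setminus U$ and every rooted loose tree $Q$ with maximum degree at most $\Delta$ and $|Q|\le(1-\eta)p|V\setminus X|$, some embedding of $Q$ maps the root to $x$ and all other vertices into $U$.
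\end{lemma}

We need two facts about $T$. Call a rooted loose tree \emph{rigid} if some set of its edges covers every vertex other than the root an odd number of times.

\begin{claim}\label{split}
$T$ is the union of subtrees $T_0$ and $T_1$ with exactly one common vertex $z$, such that $\nu n\le|T_0|\le k\Delta\nu n$ and, if $T$ has no odd cover, $T_1$ rooted at $z$ is not rigid.
\end{claim}

\pf Root $T$ anywhere, and let $z$ be a deepest vertex with $|T(z)|\ge\nu n$. Then $T_0:=T(z)$ has the required size. Let $T_1$ be formed by the other edges. Applying the same procedure to $T_1$ rooted at $z$ gives a second decomposition $T=T_0'\cup T_1'$ at a vertex $z'$, with $V(T_0)\cap V(T_0')=\emptyset$.

Suppose that $T_1$ and $T_1'$, rooted at $z$ and $z'$, are both rigid, as witnessed by $F$ and $F'$. Consider the edges common to $T_1$ and $T_1'$ which lie in exactly one of $F$ and $F'$. They cover every vertex except $z$ and $z'$ an even number of times. But a nonempty loose forest has at least $k\ge3$ vertices of degree one. So $F$ and $F'$ agree on the common edges, and $F\cup F'$ is an odd cover of $T$. Hence one of the two decompositions works. \qed

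\medskip
A \emph{leaf site} is an edge with $k-1$ vertices of degree one, which are its \emph{inner} vertices. A \emph{bare site} consists of two edges sharing a vertex $u$ of degree two, with a chosen vertex of degree one in each edge. Its inner vertices are $u$ and the two chosen vertices. Inner vertices lie in no edge outside their site.

\begin{claim}\label{sites}
$T_0$ contains $3\mu n$ sites which avoid $z$, have pairwise distance at least five, and are either all leaf sites or all bare sites.
\end{claim}

\pf Let $T_0$ have $q$ edges, of which $\ell$ are leaf sites of $T_0$. Consider the incidence graph between the edges of $T_0$ and its vertices of degree at least two. This is a tree with $\ell$ leaves, so the degrees of its nodes of degree at least three sum to at most $3\ell$. At least $(q-1)/\Delta$ of its nodes are vertices of $T_0$. All but at most $3\ell$ of these have degree two and two neighbors of degree at most two, and each such vertex gives a bare site. So there are at least $(q-1)/(4\Delta)$ sites of one kind. Since $\mu\ll\nu$ and the degrees are bounded, we can choose the required ones greedily. \qed

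\medskip
Fix these sites. A \emph{switch} is a pair of embeddings of a site into $H$ which agree outside the inner vertices. Its \emph{value} is the absolute difference between the numbers of vertices of $A$ in the two images.

\begin{claim}\label{switch}
Suppose that $B\ne\emptyset$ and $|Y|\le\mu^2n$. Then $H-Y$ contains a switch of value $1$ for a bare site, and a switch of value $1$ or $2$ for a leaf site.
\end{claim}

\pf Here $d\ge2$. Hence $\Omega(n^k)$ edges of $H-Y$ meet both $A$ and $B$. By a theorem of Erd\H os \cite{Erd}, every large $k$-graph of positive density contains a complete $k$-partite $k$-graph with parts of size two. Applying this to a suitable $k$-partite subgraph, we get such a $k$-graph in $H-Y$ with first part in $A$ and second part in $B$. Map the non-inner vertices of a bare site to the other $k-2$ parts. We can then map $u$ to the first part and the other two inner vertices to the second, or the other way round. This is a switch of value $1$.

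For a leaf site, take three pairs outside $Y$ containing $0$, $1$ and $2$ vertices of $A$. By \eqref{degree}, two of their links share at least $\frac\gamma2\binom n{k-2}$ sets, and one of these sets avoids $Y$. This gives two intersecting edges whose numbers of vertices in $A$ differ by $1$ or $2$. Map the non-inner vertex to a common vertex. \qed

\medskip
Put $h:=\lceil\mu^{12}n\rceil$. We choose the following pairwise disjoint objects in $H$, in this order.
\begin{enumerate}
\item[(1)] Suppose that $B\ne\emptyset$, the sites are leaf sites, and $H$ has two intersecting edges which meet $A$ with different parities. Then these edges give an \emph{odd switch}, whose value is odd and less than $k$. Otherwise we take nothing.
\item[(2)] We take the members of $\mathcal F$ which avoid the odd switch.
\item[(3)] If $B\neq\emptyset$, we take $2(h+k)$ switches with a common value $g\in\{1,2\}$, where $g=1$ for bare sites. They exist by Claim~\ref{switch} and the pigeonhole principle. For $h+k$ of them we \emph{activate} the embedding which uses more vertices of $A$, and for the rest the other embedding. We activate either embedding of the odd switch. Vertices used only by an inactive embedding are \emph{reserved}. Let $r_C$ be the number of reserved vertices in the class $C$.
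\item[(4)] For each class $C$ we take marked edges $(S,v)$ with $v\in C$ and $S$ heavy for $C$, called \emph{$C$-holes}. We take $r_C+h$ of them if $B\ne\emptyset$, and $2h$ if $B=\emptyset$. They can be chosen greedily, because at least $\frac{\mu n}{6}\binom{n-1}{k-1}$ marked edges have $v\in C$, and in at most $\mu^2n\binom n{k-1}$ of these $S$ is not heavy.
\item[(5)] We greedily take a marked edge $(S,v)$ for each $v\in Z$ which is not yet used.
\end{enumerate}
Assign a different site to each switch and each marked edge. Embed the site of a switch by its active embedding. For a marked edge $(S,v)$, map one edge of its site onto $S\cup\{v\}$ so that a vertex of degree one goes to $v$. By Lemma~\ref{connecting}, this extends to an embedding $\varphi$ of $T_0$ which avoids the reserved vertices.

Now \emph{open} the holes: for each hole $(S,v)$, remove the preimage of $v$ from the domain of $\varphi$. Let $X$ consist of the remaining image and the reserved vertices. Then $Z\subseteq X$ and
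$$N:=|V\setminus X|=n-|T_0|+2h=|T_1|-1+2h.$$
We will extend $\varphi$ to $T_1$, mapping $V(T_1)\setminus\{z\}$ into $V\setminus X$. The set $O$ of vertices outside the image will then consist of the reserved vertices and $2h$ others, so $|O|$ equals the number of holes. Define the \emph{excess} to be $|O\cap A|$ minus the number of $A$-holes. It lies between $-h$ and $h$. Flipping a switch to its other embedding changes the excess by the value of the switch, and the switches in (3) can move it in either direction.

It is enough to make the excess zero. Indeed, we can then pair each $x\in O$ with a hole $(S,v)$ of the same class. As $|O|\le5kh$, Lemma~\ref{absorbing} lets us assign to these pairs distinct triples from (2) which absorb $(x,S)$. The marked vertices sit at positions of degree one in $T$, so rearranging them fills all holes and gives an embedding of $T$. We consider three cases and put $\eta:=\mu^{12}/k$.

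\medskip
\noindent{\bf Case 1:} $B=\emptyset$, or $g=1$, or there is an odd switch.\\
Embed $T_1$ by Lemma~\ref{covering} with $p=1$. If $B=\emptyset$, the excess is zero. Otherwise flip the odd switch if this is needed to make the excess divisible by $g$, and then flip switches from (3) until the excess is zero.

\medskip
In the other cases $B\ne\emptyset$, $g=2$, and intersecting edges meet $A$ with the same parity. The proof of Lemma~\ref{connecting} shows that $H$ is connected, so $H\subseteq H(A,i)$ for some $i$. It suffices to embed $T_1$ so that the excess is even.

\medskip
\noindent{\bf Case 2:} $H\subseteq H(A,i)$ and $T$ has an odd cover $F$.\\
Embed $T_1$ as in Case 1. Putting the original marked vertices back into the holes gives a homomorphism from $T$ to $H$. The number of vertices which it maps into $A$ is $|A|$ minus the excess. By \eqref{parity} the excess is congruent to $|A|-i|F|$, which is even because there is no parity obstruction.

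\medskip
\noindent{\bf Case 3:} $H\subseteq H(A,i)$ and $T$ has no odd cover.\\
We show that the parity of $|\varphi(T_1)\cap A|$ can be prescribed. Root $T_1$ at $z$. By Claim~\ref{split} there is a deepest vertex $w$ for which $T_1(w)$ is not rigid. Some child edge $e=\{w,u_1,\dots,u_{k-1}\}$ of $w$ forms, with the trees $Q_j:=T_1(u_j)$, a tree which is not rigid when rooted at $w$. Each $Q_j$ is rigid. Let $F_j$ witness this, and put $\lambda_j:=1+\deg_{F_j}(u_j)\in\mathbb Z_2$. The $\lambda_j$ are not all equal, since otherwise $\bigcup F_j$ or $\{e\}\cup\bigcup F_j$ would witness rigidity. As in \eqref{parity}, every embedding $\varphi$ of $Q_j$ into $H$ satisfies
\begin{equation}\label{handle}
|\varphi(Q_j)\cap A|\equiv i|F_j|+\lambda_j\mathbf 1_A(\varphi(u_j))\pmod2.
\end{equation}

Let $Q_0$ be $T_1$ with $Q_1,\dots,Q_{k-1}$ and $e$ deleted. Partition $V\setminus X$ at random into $U_0,\dots,U_k$, putting each vertex into $U_j$ with probability $(|Q_j|+h/k)/N$ for $j<k$, and into $U_k$ with the remaining probability $(h-1)/N$. With probability $1-o(1)$ the conclusion of Lemma~\ref{covering} holds for $U_0,\dots,U_{k-1}$. The opened holes leave at least $h$ vertices of each class in $V\setminus X$, so we may also assume that $U_k$ meets both classes. By the bounded differences inequality, we may further assume that the link of every pair of vertices has at least $0.3\binom{|U_k|}{k-2}$ members inside $U_k$.

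Embed $Q_0$ using $U_0$. We claim that $e$ can be embedded using $U_k$ so that $\sum_j\lambda_j\mathbf 1_A(\varphi(u_j))$ takes either value. If $k=3$, exactly one $\lambda_j$ equals $1$, and we can map that $u_j$ to a vertex of either class and complete the edge. If $k\ge4$, let $C$ be a class containing at most half of $U_k$, and let $y\in C\cap U_k$. Since $0.3>2^{2-k}$, some member of $L(\{\varphi(w),y\})$ lies in $U_k$ but not in $C$. So we have an edge through $\varphi(w)$ whose other vertices lie in $U_k$ and meet both classes. Place a vertex of $A$ and a vertex of $B$ from this edge at two positions with different $\lambda_j$. Exchanging them changes the sum, which proves the claim.

Finally, embed $Q_j$ using $U_j$ for $1\le j<k$. By \eqref{handle}, the parity of $|\varphi(T_1)\cap A|$ is determined by the embeddings of $Q_0$ and $e$. So we can make the excess even. This proves Theorem~\ref{nonextremal}, subject to Lemma~\ref{covering}. \qed

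\medskip
The proof of Lemma~\ref{covering} relies on the following theorem of Vlassis and Thomas \cite{VT}. Let $(\Theta_0,\dots,\Theta_m)$ be uniformly distributed on the simplex $\{\theta\ge0:\sum\theta_j=1\}$. For $x\in[0,\infty)^m$ put $K(x):=\Pb(\sum_{j=1}^mx_j\Theta_j\le1)$.

\begin{theorem}\label{VT}
If $X_1,\dots,X_m$ are independent nonnegative random variables with means at most $1$, then $\Pb(K(X_1,\dots,X_m)\le a)\le a$ for every $a\in[0,1]$.
\end{theorem}

We need a stability version of Feige's inequality. The inequality \eqref{feige} below is due to Fu, Han, Wang, Yan, Zhang and Zhou, and to Nie and Wei \cite{NW}, and a stability theorem for matchings was derived from it by Cao, Liu and Zhang; see \cite{HLWY} for an account. We include a proof of the form that we use.

\begin{lemma}\label{stability}
For every $\xi>0$ there is $\epsilon>0$ such that the following holds. If $X_1,\dots,X_m$ are independent copies of a random variable $X\in[0,k]$ with $\Ex X\le1$, and $\Pb(\sum X_j\ge k)\ge\alpha-\epsilon$, then $\Pb(X<1)\ge1-1/k-\xi$.
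\end{lemma}

\pf If $m=1$, then $1\ge\Ex X\ge\Pb(X\ge1)+(k-1)(1/k-\epsilon)$, and we are done. Let $m\ge2$.

Suppose that $x\ge0$ and $\sum x_j\ge k$. We claim that $K(x)\le\alpha$, with equality only if one coordinate is $k$ and the others are zero. Put $Y:=\sum x_j\Theta_j$ and $f(t):=\Pb(Y\ge t)^{1/m}$. By the Brunn--Minkowski inequality, $f$ is concave on the support $[0,\max x_j]$ of $Y$. Since $f(Y)^m$ is uniform on $[0,1]$, Jensen's inequality gives $f(\Ex Y)\ge m/(m+1)$. Also $f(0)=1$ and $\Ex Y=\sum x_j/(m+1)\ge1$. By concavity,
$$f(1)\ge1-\frac1{\sum x_j}\ge1-\frac1k,$$
which says that $K(x)\le\alpha$. Equality requires $\sum x_j=k$ and equality in Jensen's inequality. Then $f(t)=1-t/\max x_j$, so $\max x_j=k$. This proves the claim.

By Theorem~\ref{VT}, any independent nonnegative $X_j$ with means at most $1$ satisfy
\begin{equation}\label{feige}
\Pb\Big(\sum X_j\ge k\Big)\le\alpha.
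\end{equation}
Moreover, if they take finitely many values and equality holds, then one of them has an atom at $k$ and all the others have an atom at $0$. Otherwise Theorem~\ref{VT} could be applied with some $a<\alpha$.

If the lemma fails, a weak limit of counterexamples gives $X\in[0,k]$ with $\Ex X\le1$, equality in \eqref{feige}, and $\Pb(X<1)\le1-1/k-\xi$. The law of $X$ is a mixture of laws which have mean $\Ex X$ and at most two atoms (see \cite[Section 4]{VT}). If $m$ components of the mixture are drawn independently, then almost surely they give equality in \eqref{feige}. So almost surely one has an atom at $k$ and one has an atom at $0$. As they are independent and identically distributed, almost every component has both atoms. Thus $X\in\{0,k\}$ and $\Pb(X=0)\ge1-1/k$, a contradiction. \qed

\medskip
The shift of weights in the next proof is from \cite{AFHRRS}.

\begin{lemma}\label{cover}
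Let $1/N\ll\rho\ll\eta,\epsilon$ and $\epsilon\ll\xi,1/k$. Let $G$ be a $k$-graph on $N$ vertices with $\delta_d(G)\ge(\alpha-\epsilon)\binom{N-d}m$. Suppose that $y:V(G)\to[0,1]$ has average at most $(1-\eta)/k$, and that $\sum_{v\in e}y(v)\ge1$ for all but at most $\rho N^k$ edges $e$. Then $G$ is $\xi$-extremal.
\end{lemma}

\pf Call an edge \emph{covered} if its weight is at least $1$. Let $I$ consist of $\lceil\eta N/2\rceil$ vertices of smallest weight, and let $a$ be the largest weight in $I$. Then $a(1-\eta/2)\le(1-\eta)/k$, so $a<1/k$. The average of $(y-a)_+$ is at most $(1-\eta)/k-a+a|I|/N\le1/k-a$. Hence
$$x(v):=\min\Big\{k,\frac{k(y(v)-a)_+}{1-ka}\Big\}$$
has average at most $1$. It vanishes on $I$ and sums to at least $k$ on every covered edge.

By averaging, some $d$-subset of $I$ lies in at least $(\alpha-2\epsilon)\binom{N-d}m$ covered edges. So for independent uniformly random vertices $v_1,\dots,v_m$ we have $\Pb(\sum x(v_j)\ge k)\ge\alpha-3\epsilon$. By Lemma~\ref{stability}, at least $(1-1/k-\xi)N$ vertices have $x(v)<1$. They span no covered edge. \qed

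\medskip
\noindent{\bf Proof of Lemma~\ref{covering}.} We may assume that $\eta$ is small. Choose $\nu\ll\epsilon\ll\beta$ and $1/n\ll\zeta\ll\rho\ll\eta,\nu$. Put $G:=H-X$ and $N:=|V\setminus X|$. Then $G$ is not $(\beta/2)$-extremal, and $\delta_d(G)\ge\max\{\alpha-\epsilon,1/3\}\binom{N-d}m$.

By the weak regularity lemma \cite{Chung}, there is a partition $V_0,V_1,\dots,V_t$ of $V(G)$ with $1/\zeta\le t=O(1)$, $|V_0|\le\zeta N$ and $|V_1|=\dots=|V_t|$, in which all but $\zeta\binom tk$ of the $k$-tuples of clusters are $\zeta$-regular. This means that the density of the tuple changes by at most $\zeta$ on passing to subsets of relative size at least $\zeta$. Let $R$ be the $k$-graph on $[t]$ formed by the regular tuples of density at least $2\rho$. All but $O(\rho)N^k$ edges of $G$ lie in tuples of $R$.

By the minimum vertex degree of $G$, all but $O(\rho)t$ clusters lie in at least $0.3\binom{t-1}{k-1}$ edges of $R$. Each such cluster shares an edge with more than half of all clusters, so they all lie in one component. Move the clusters outside this component to $V_0$ and rename. Now $R$ is connected, $|V_0|\le\sqrt\rho N$, and all but $\sqrt\rho N^k$ edges of $G$ lie in tuples of $R$.

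If $R$ had a fractional vertex cover of size at most $(1-\eta/4)t/k$, we could lift it to $G$, with weight zero on $V_0$, and contradict Lemma~\ref{cover}. By duality, $R$ has a fractional matching of at least this size. Multiply it by $1-\eta/4$ and add $\eta t^{1-k}/4$ to every edge. We get positive edge weights $\omega$ whose loads $\omega_i:=\sum_{f\ni i}\omega(f)$ are at most $1$ and sum to at least $(1-\eta/2)t$. Put
$$\pi_i:=\frac{\omega_i}{\sum_j\omega_j}\le\frac1{(1-\eta/2)t}.$$

We allocate trees to clusters by a branching random walk, an idea used for oriented trees in \cite{KMO}.

\begin{claim}\label{walk}
Let $Q'$ be a rooted loose tree with at most $n$ vertices and maximum degree at most $\Delta$, and let $i\in[t]$. There is a homomorphism $\psi$ from $Q'$ to $R$ which maps the root to $i$ and satisfies $|\psi^{-1}(j)|\le\pi_j|Q'|+o(n)$ for all $j$.
\end{claim}

\pf Define $\psi$ from the root downwards. For each child edge of a vertex $u$, independently choose an edge $f\ni\psi(u)$ of $R$ with probability $\omega(f)/\omega_{\psi(u)}$, and map the children to $f\setminus\{\psi(u)\}$ by a uniformly random bijection. Along each line of descent, $\psi$ is a reversible Markov chain with stationary distribution $\pi$. It is irreducible because $R$ is connected, and aperiodic because $k\ge3$. So for every $\theta>0$ there is $\ell$ such that all $\ell$-step transition probabilities to $j$ are within $\theta$ of $\pi_j$. There are finitely many possible $R$, and we fix one $\omega$ for each, so $\ell$ does not depend on $n$.

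All but $O(1)$ vertices have depth at least $\ell$, so $\Ex|\psi^{-1}(j)|\le(\pi_j+\theta)|Q'|+O(1)$. Suppose that $u,v$ have distance more than $2\ell$ and $v$ is at least as deep as $u$. Then $v$ has an $\ell$-th ancestor, and $u$ is not a descendant of it. So, given $\psi(u)$, the probability that $\psi(v)=j$ is within $\theta$ of $\pi_j$. Hence $|\psi^{-1}(j)|$ has variance at most $2\theta n^2+O(n)$. As $\theta$ is arbitrary and $t$ is bounded, Chebyshev's inequality proves the claim. \qed

\medskip
With probability $1-o(1)$ we have $|U|=(1+o(1))pN$, each $U\cap V_i$ contains a set $U_i$ of size $M:=(1-\zeta)p|V_1|$, and every vertex outside $U$ has at least $0.3\binom{|U|}{k-1}$ members of its link inside $U$. Fix such a $U$. For each edge of $R$, any subsets of the corresponding $U_i$ of size at least $\sqrt\zeta M$ have density at least $\rho$. Given $k-1$ such subsets $C_1,\dots,C_{k-1}$, call a vertex $y$ of the remaining $U_i$ \emph{dense} to them if $e(\{y\},C_1,\dots,C_{k-1})\ge\rho\prod|C_j|$. All but at most $\sqrt\zeta M$ vertices of that $U_i$ are dense.

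Set aside $W_i\subseteq U_i$ of size $\eta M/6$. Given $Q$ and a homomorphism $\psi$ from $Q(u)$ to $R$, call $y\in U_{\psi(u)}$ \emph{ready for $u$} if, for each child edge $\{u,u_1,\dots,u_{k-1}\}$, it is dense to $W_{\psi(u_1)},\dots,W_{\psi(u_{k-1})}$. At most $\Delta\sqrt\zeta M$ vertices of $U_{\psi(u)}$ are not ready.

For each child $u$ of the root and each $i\in[t]$, fix a homomorphism $\psi_{u,i}$ of $Q(u)$ as in Claim~\ref{walk}. All but $4\sqrt\rho|U|$ vertices of $U$ lie in some $U_i$ and are ready for every child $u$ of the root with respect to $\psi_{u,i}$. Map the root to $x$ and embed its child edges greedily, using only such vertices. If $u$ lands in $U_i$, use $\psi_{u,i}$ on $Q(u)$. Together these form a homomorphism $\psi$, defined on $Q$ minus its root, with
$$|\psi^{-1}(j)|\le\frac{(1-\eta)pN}{(1-\eta/2)t}+o(n)\le(1-\eta/3)M\qquad\text{for all }j.$$

Repeatedly mark a deepest vertex of $Q$ which has at least $\sqrt\zeta M/(2k)$ descendants not below an already marked vertex. Mark also the children of the root. This marks $O(1)$ vertices. The edges not containing the root now split into \emph{pieces} with at most $\sqrt\zeta M$ vertices each. A piece consists of a child edge $e$ of a marked vertex $s$ and the edges below $e$ which are reached without passing through another marked vertex.

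We embed the pieces from the top down, mapping each $u$ into $U_{\psi(u)}$ and each marked vertex to a ready vertex. Only children of the root or of marked vertices will use the sets $W_i$. Consider the next piece, with $e$ and $s$ as above. For $u\in e\setminus\{s\}$ let $Y_u$ be the unused part of $W_{\psi(u)}$. For the other vertices $u\neq s$ of the piece let $Y_u$ be the unused part of $U_{\psi(u)}\setminus W_{\psi(u)}$. If $u$ is marked, delete from $Y_u$ the vertices which are not ready. In all cases $|Y_u|\ge\eta M/7$.

Working upwards, let $C_u$ be the set of vertices of $Y_u$ which are dense to $C_{u_1},\dots,C_{u_{k-1}}$ for every child edge $\{u,u_1,\dots,u_{k-1}\}$ in the piece. Inductively $|Y_u\setminus C_u|\le\Delta\sqrt\zeta M$ and $|C_u|\ge\eta M/8$. For $u\in e\setminus\{s\}$ we have $|W_{\psi(u)}\setminus C_u|\le3\Delta\sqrt\zeta M$. Since the image of $s$ is ready and $\zeta\ll\rho,\eta$, we can embed $e$ with each such $u$ in $C_u$. For each later edge of the piece there are at least $\rho(\eta M/8)^{k-1}$ ways to map the children into their sets $C_u$, and at most $k\sqrt\zeta M^{k-1}$ of these use a vertex already taken by the piece. So the whole piece can be embedded. \qed

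\section{Extremal case}

\begin{theorem}\label{extremal}
For all $k$, $\Delta$ and $d\le k-2$ there are $\beta>0$ and $n_0$ such that the following holds. Every $\beta$-extremal $k$-graph $H$ on $n\ge n_0$ vertices with $\delta_d(H)>s_d(k,n)$ contains every loose tree $T$ on $n$ vertices with maximum degree at most $\Delta$.
\end{theorem}

We begin with an outline, which follows the plan of \cite{CM}. It uses the following notion.

\begin{defn}
Given a partition $\{U,W\}$ of $V(H)$, a $k$-set is \emph{standard} if it has one or two vertices in $U$. A vertex is \emph{$\kappa$-good} if it lies in at most $\kappa n^{k-1}$ standard sets which are not edges.
\end{defn}

We find a partition in which $|U|$ is close to $n/k$ and only a few vertices, all in $U$, are not good. We intend to map the smallest color class of $T$ into $U$. If $U$ is too small for this, the exact degree condition supplies a matching in $H[W]$ which makes up the difference. We embed a small part of $T$ so as to use this matching and all vertices which are not good. The rest of $T$ is then embedded at random.

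The last step is a general lemma. It relies on the lopsided local lemma of Erd\H os and Spencer \cite{ES}, applied to random bijections as by Lu and Sz\'ekely \cite{LS}.

\begin{theorem}\label{LLL}
Let $\mathcal E$ be a finite family of events with a symmetric and reflexive adjacency relation. Suppose that for each $E\in\mathcal E$ the probabilities of its neighbors sum to at most $1/4$, and that conditioning on the failure of any set of non-neighbors does not increase the probability of $E$. Then with positive probability no event in $\mathcal E$ occurs.
\end{theorem}

\begin{lemma}\label{finish}
Let $1/n\ll\kappa\ll1/k,1/\Delta$. Let $H$ be a $k$-graph on $n$ vertices with a vertex partition $\{U,W\}$, where $|U|,|W|\ge n/(2k)$. Let $T$ be a loose tree on $n$ vertices with maximum degree at most $\Delta$, and let $X^*,P\subseteq V(T)$ with $|X^*|=|U|$ and $|P|\le\kappa n$. Let $\varphi_0$ be an embedding of $T[P]$ with $\varphi_0^{-1}(U)=X^*\cap P$. Suppose that
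\begin{itemize}
\item every vertex outside $\varphi_0(P)$ is $\kappa$-good;
\item every edge of $T$ not contained in $P$ has one or two vertices in $X^*$;
\item every such edge has at most one vertex in $P$, and the image of that vertex is $\kappa$-good.
\end{itemize}
Then $\varphi_0$ extends to an embedding of $T$.
\end{lemma}

\pf Let $\varphi$ be a uniformly random bijection from $V(T)$ to $V(H)$ which extends $\varphi_0$ and maps $X^*$ onto $U$. For each edge $e\not\subseteq P$, and each possible restriction $a$ of $\varphi$ to $e\setminus P$ which sends $e$ to a non-edge, let $E_a$ be the event that $\varphi$ extends $a$. This non-edge is standard. Call two events adjacent if their maps have intersecting domains or intersecting images. Below, implicit constants depend only on $k$ and $\Delta$.

An edge disjoint from $P$ gives $O(\kappa n^k)$ events of probability $O(n^{-k})$. An edge with a vertex in $P$ gives $O(\kappa n^{k-1})$ events of probability $O(n^{1-k})$. So the events whose domain contains a given vertex have total probability $O(\kappa)$. Now fix $y\notin\varphi_0(P)$. The image contains $y$ in $O(n\cdot\kappa n^{k-1})$ events of the first kind, because $y$ is good, and in $O(\kappa n\cdot n^{k-2})$ events of the second kind, because $|P|\le\kappa n$. These also have total probability $O(\kappa)$. Hence the neighbors of any event have total probability at most $1/4$.

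Let $\mathcal S$ be a set of non-neighbors of $E_a$, and let $a'$ be any possible restriction of $\varphi$ to the domain of $a$. Choose a permutation $\tau$ of $V(H)$ which preserves $U$, satisfies $\tau a=a'$, and moves only vertices in the images of $a$ and $a'$. Then $\varphi\mapsto\tau\varphi$ is a bijection from the extensions of $a$ to those of $a'$. If $\tau\varphi$ extends $b$ with $E_b\in\mathcal S$, then the image of $b$ avoids the images of both $a$ and $a'$, so $\varphi$ extends $b$ as well. Thus, among all $a'$, conditioning on $a$ minimizes the probability that no event of $\mathcal S$ occurs. By Bayes' rule, the second hypothesis of Theorem~\ref{LLL} holds, and the lemma follows. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{extremal}.} Choose $1/n\ll\beta\ll\sigma\ll\kappa\ll1/k,1/\Delta$, and put $\xi:=\beta^{1/3}$ and $t:=\lfloor n/k\rfloor$. Implicit constants now depend only on $k$. Every $d$-set lies in fewer than $\binom{n-d-t+1}m$ non-edges. So for any $W'\subseteq V(H)$ and any $d$-set $D\subseteq W'$, the number of non-edges which contain $D$ and are not contained in $W'$ is at most
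\begin{equation}\label{missing}
\deg_{H[W']}(D)+\binom{n-d-t+1}m-\binom{|W'|-d}m.
\end{equation}

Take a set $W_0$ of size $\lceil(1-1/k-\beta)n\rceil$ which spans at most $\beta n^k$ edges, and let $U_0$ be its complement. Let $U$ be the set of vertices whose link has at least $\sigma n^{k-1}$ members inside $W_0$, and let $W$ be its complement.

\begin{claim}\label{clean}
We have $|U\triangle U_0|\le\xi n$, and $H[W]$ has maximum vertex degree at most $2\sigma n^{k-1}$. With respect to $\{U,W\}$, all vertices of $W$ and all but at most $\xi n$ vertices of $U$ are $\kappa$-good.
\end{claim}

\pf Since $d\le k-2$, every standard set for $\{U_0,W_0\}$ contains a $d$-subset of $W_0$. Summing \eqref{missing} over these $d$-sets shows that $O(\beta)n^k$ such standard sets are non-edges. So all but $O(\sqrt\beta)n$ vertices of $U_0$ lie in at most $\sqrt\beta n^{k-1}$ of them, and these vertices belong to $U$. Also $|U\cap W_0|\le k\beta n/\sigma\le\sqrt\beta n$. This gives $|U\triangle U_0|\le\xi n$.

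Passing from $\{U_0,W_0\}$ to $\{U,W\}$ affects at most $\xi n^{k-1}$ sets through any vertex which is not moved. The statement about good vertices of $U$ follows. The degree bound follows from the definition of $W$, since $|W\setminus W_0|\le\xi n$. Finally, for $v\in W$, sum \eqref{missing} over the $d$-sets $D$ with $v\in D\subseteq W$. This shows that $v$ lies in $O(\sigma)n^{k-1}$ standard non-edges. \qed

\medskip
Let $U_{\rm bad}$ be the set of vertices which are not $\kappa$-good. Note that $|U|$ differs from $n/k$ by at most $2\xi n$.

Color $V(T)$ with $k$ colors so that every edge gets all colors. Let $X$ be a smallest color class and $Y$ a largest among the others. Then $|Y|\ge n/k$ and $n/(k\Delta)\le|X|\le t$. Put $s:=\max\{0,|X|-|U|\}\le2\xi n$.

\begin{claim}\label{matching}
If $s\ge1$, then $H[W]$ has a matching of size $s$, and at least $n/(3k)$ vertices of $X$ have degree one.
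\end{claim}

\pf We have $|W|\ge n-t+s$. Since $\delta_d(H)\ge s_d(k,n)+1$,
$$\delta_d(H[W])\ge1+\binom{|W|-d}m-\binom{n-d-t+1}m\ge1+(s-1)\binom{n-d-t+1}{m-1}.$$
So $H[W]$ has more than $c(s-1)n^{k-1}$ edges, for some $c=c(k)>0$. By Claim~\ref{clean}, any $s-1$ edges meet at most $2k(s-1)\sigma n^{k-1}$ edges of $H[W]$. Hence a matching of size $s$ can be chosen greedily.

The degrees of the vertices of $X$ sum to $(n-1)/(k-1)$, the number of edges of $T$. So the number of vertices of degree one in $X$ is at least
$$2|X|-\frac{n}{k-1}\ge\Big(\frac2k-\frac1{k-1}-4\xi\Big)n\ge\frac n{3k}.$$
This proves the claim. \qed

\medskip
Greedily choose disjoint sets $X_1,X_2\subseteq X$ with $|X_1|=s$ and $|X_2|=|U_{\rm bad}|$, so that the vertices of $X_1$ have degree one and all vertices of $X_1\cup X_2$ have pairwise distance at least four. Let $P$ be the union of the edges meeting $X_1\cup X_2$. Then $|P|\le3k\Delta\xi n$, and every other edge of $T$ has at most one vertex in $P$.

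Define $\varphi_0$ on $P$ as follows. Map the edges meeting $X_1$ onto the matching from Claim~\ref{matching}. Map $X_2$ onto $U_{\rm bad}$, and embed the edges meeting $X_2$ greedily with all their other vertices in $W$. This is possible because the link of each vertex of $U$ has at least $\sigma n^{k-1}/2$ members inside $W$, and $\xi\ll\sigma$.

If $|X|\ge|U|$, let $X^*:=X\setminus X_1$. Otherwise $X_1=\emptyset$, and we let $X^*$ consist of $X$ and $|U|-|X|$ vertices of $Y\setminus P$. There are enough of these, since $|X|+|Y|\ge n/k+n/(k\Delta)\ge|U|+|P|$.

In both cases $|X^*|=|U|$ and $\varphi_0^{-1}(U)=X_2=X^*\cap P$. An edge not contained in $P$ has exactly one vertex in $X\setminus(X_1\cup X_2)$ and at most one further vertex in $X^*$. Its vertex in $P$, if there is one, is mapped into $W$ and so has a $\kappa$-good image. Finally, $U_{\rm bad}\subseteq\varphi_0(P)$. By Lemma~\ref{finish}, $\varphi_0$ extends to an embedding of $T$. \qed

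\begin{thebibliography}{99}

\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, \emph{Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels}, J. Combin. Theory Ser. A 119 (2012).

\bibitem{CL} Y. Chen and A. Lo, \emph{Embedding loose trees in $k$-uniform hypergraphs}, arXiv:2502.04783.

\bibitem{Chung} F. R. K. Chung, \emph{Regularity lemmas for hypergraphs and quasi-randomness}, Random Structures Algorithms 2 (1991).

\bibitem{CLNS} B. Csaba, I. Levitt, J. Nagy-Gy\"orgy and E. Szemer\'edi, \emph{Tight bounds for embedding bounded degree trees}, in: Fete of Combinatorics and Computer Science, Springer, 2010.

\bibitem{CM} A. Czygrinow and T. Molla, \emph{Tight codegree condition for the existence of loose Hamilton cycles in 3-graphs}, SIAM J. Discrete Math. 28 (2014).

\bibitem{Erd} P. Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. 2 (1964).

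\bibitem{ES} P. Erd\H os and J. Spencer, \emph{Lopsided Lov\'asz local lemma and Latin transversals}, Discrete Appl. Math. 30 (1991).

\bibitem{Han} J. Han, \emph{Decision problem for perfect matchings in dense $k$-uniform hypergraphs}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{HLWY} J. Han, H. Lu, B. Wang and F. Yuan, \emph{Exact minimum $d$-degree thresholds for hypergraph perfect matchings}, arXiv:2608.21347.

\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, \emph{Proof of a packing conjecture of Bollob\'as}, Combin. Probab. Comput. 4 (1995).

\bibitem{KMO} D. K\"uhn, R. Mycroft and D. Osthus, \emph{An approximate version of Sumner's universal tournament conjecture}, J. Combin. Theory Ser. B 101 (2011).

\bibitem{KO} D. K\"uhn and D. Osthus, \emph{Loose Hamilton cycles in 3-uniform hypergraphs of high minimum degree}, J. Combin. Theory Ser. B 96 (2006).

\bibitem{LM} A. Lo and K. Markstr\"om, \emph{$F$-factors in hypergraphs via absorption}, Graphs Combin. 31 (2015).

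\bibitem{LS} L. Lu and L. Sz\'ekely, \emph{Using Lov\'asz Local Lemma in the space of random injections}, Electron. J. Combin. 14 (2007).

\bibitem{NW} Nie and Wei, \emph{On Feige's conjecture}, arXiv:2607.24528.

\bibitem{PSS} M. Pavez-Sign\'e, N. Sanhueza-Matamala and M. Stein, \emph{Dirac-type conditions for spanning bounded-degree hypertrees}, arXiv:2012.09824.

\bibitem{PP} Y. Pehova and K. Petrova, \emph{Embedding loose spanning trees in 3-uniform hypergraphs}, arXiv:2301.09630.

\bibitem{RSSWZ} M. Rao, N. Sanhueza-Matamala, L. Sun, G. Wang and W. Zhou, \emph{Degree conditions for spanning expansion hypertrees}, arXiv:2507.08324.

\bibitem{RRS06} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, \emph{A Dirac-type theorem for 3-uniform hypergraphs}, Combin. Probab. Comput. 15 (2006).

\bibitem{RRS09} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, \emph{Perfect matchings in large uniform hypergraphs with large minimum collective degree}, J. Combin. Theory Ser. A 116 (2009).

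\bibitem{VT} N. Vlassis and P. S. Thomas, \emph{An exact distribution-free test for means of nonnegative random variables}, arXiv:2607.08415.

\end{thebibliography}

\end{document}
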